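\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\def\t{\theta}
\def\eps{\varepsilon}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}

\begin{document}

\title[Local approximation of the logarithmic derivative]{The sharp error term in the local approximation of the logarithmic derivative of random characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the characteristic polynomial of a Haar unitary matrix of size $N$. Ge showed that, near $z=1$, the zeros with argument less than $c/N$ in absolute value approximate $P'/P(z)$ with an error whose $2K$-th moment is $O_K((N/c)^{2K})$. We find the true size of this error. Our upper and lower bounds match, hold for every circular $\beta$-ensemble, and are uniform in $N$, in $z\in[0,1]$, in $c\in[0,N]$ and in the order $p\ge2$ of the moment. We also obtain asymptotic formulas, which cover in particular every regime with $p\to\infty$. As an application we find the exact threshold at which the $L^p$ norms of $P'/P$ at a mesoscopic point stop being Gaussian.
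\end{abstract}

\maketitle

\section{Introduction}

On the critical line at height about $T$, the logarithmic derivative of the Riemann zeta-function is governed by the nearest zeros. Selberg showed that if one subtracts from $\zeta'/\zeta$ the polar parts at the zeros within distance $1/\log T$, then what is left has $2K$-th moment $O_K(\log^{2K}T)$. Radziwi{\l}{\l}~\cite{Rad} replaced the distance by $c/\log T$, with $0<c\le1$, and the bound by $O_K((c^{-1}\log T)^{2K})$. See~\cite{Ge} for an account of both results.

To describe the random matrix counterpart, let $\lambda$ be the uniform probability measure on the circle, which we identify with $(-\pi,\pi]$. For $\beta>0$, the circular $\beta$-ensemble is the law of $(\t_1,\dots,\t_N)$ with density
\begin{align*}
\frac1{Z_N}\prod_{j<k}|e^{i\t_j}-e^{i\t_k}|^\beta
\end{align*}
with respect to $\lambda^{\otimes N}$. The case $\beta=2$ (CUE) gives the eigenangles of a Haar unitary matrix. Put $z_j=e^{i\t_j}$ and $P(z)=\prod_j(z-z_j)$, and write
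\begin{align*}
\frac{P'}{P}(z)=\sum_{|\t_j|<c/N}\frac1{z-z_j}+\cE,\qquad \cE=\sum_{|\t_j|\ge c/N}\frac1{z-z_j}.
\end{align*}
Ge~\cite[Theorem 1.1]{Ge} proved that for $\beta=2$, $0<c\le1$, $1-1/N\le z\le1$ and $K\in\mathbb Z^+$,
\begin{align}\label{eq ge}
\E|\cE|^{2K}\ll_K (N/c)^{2K}.
\end{align}

Our first result determines the size of $\cE$ in all the parameters at once. Throughout we assume
\begin{align*}
N\ge1,\qquad 0\le z\le1,\qquad 0\le c\le N,\qquad \rho:=N|z-e^{ic/N}|>0 .
\end{align*}
Thus $\rho\asymp c+N(1-z)$, and $\rho/N$ is the distance from $z$ to the arc carrying the omitted zeros. Other points of the closed unit disc are reached by rotation. We write $\|Y\|_p=(\E|Y|^p)^{1/p}$, where $p\ge2$ is real. Implied constants, and constants called $C$, depend only on $\beta$ unless we say otherwise.

\begin{thm}\label{thm main}
For every $\beta>0$ we have, uniformly in $N,z,c$ and $p\ge2$,
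\begin{align*}
\|\cE-\E\cE\|_p\asymp\frac N\rho\,\min(1,\rho)^{1/p}\,
\min\left\{N,\ \left(1+\frac{p\log(2+c^2/p)}{\log(2+p/\rho^2)}\right)^{1/2}\right\}.
\end{align*}
Moreover $0\le\E\cE\le N/2$, and if $\rho\le2\sqrt p$ then the same estimate holds for $\|\cE\|_p$.
\end{thm}

In the range of~\eqref{eq ge} we have $\rho\le2$, and so
\begin{align*}
\E|\cE|^{2K}\asymp_K\frac{N^{2K}}{(c+N(1-z))^{2K-1}} .
\end{align*}
This gains at least a factor $c$ over~\eqref{eq ge}, and nothing more can be gained.

\begin{rmk}
For $\beta$-ensembles on the line, Bourgade, Mody and Pain~\cite{BMP} bounded the $L^p$ norm of the fluctuation of the full Stieltjes transform at height $\eta$ by $C\sqrt p/(N\eta)$. Bourgade, Sodin and Zeitouni~\cite{BSZ} treat the $\mathrm{Sine}_\beta$ process. The analogous bound here would be $\|\cE\|_p\ll\sqrt p\,N/\rho$ for $c=0$. Theorem~\ref{thm main} contains it, and shows that it is of the right order exactly when $p\ll\rho^2$.
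\end{rmk}

One may go on to ask for the constants. Put
\begin{align*}
\nu(k)=k+\frac\beta2k(k-1),\qquad \cK_p(s)=\max_{1\le k\le N}k\Big(\frac sk\Big)^{\nu(k)/p},
\end{align*}
where $k$ runs over integers. For a positive measure $\mu$ on the circle, let
\begin{align*}
\cI(\mu)=\iint\log\frac1{|e^{ix}-e^{iy}|}\,d\mu(x)\,d\mu(y)=\sum_{k\ge1}\frac1k\left|\int e^{ik\t}d\mu\right|^2
\end{align*}
be its logarithmic energy.

\begin{thm}\label{thm asy}
Fix $\beta>0$, and let $(N,z,c,p)$ vary along any sequence.

\emph{(i)} If $\rho\to0$ and $p$ is bounded, then with $a=N(1-z)$,
\begin{align*}
\E|\cE|^p\sim\frac{N^p}\pi\int_c^\infty\frac{dx}{(a^2+x^2)^{p/2}} .
\end{align*}

\emph{(ii)} If $p\to\infty$ and $p/\rho^2\to\infty$, then $\|\cE\|_p\sim (N/\rho)\,\cK_p(\rho)$.

\emph{(iii)} Let $\omega=|z-e^{ic/N}|/(z-e^{ic/N})$, and let $\gamma_1,\gamma_2$ be independent standard real normals. If $c^2/p\to\infty$, then
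\begin{align*}
\|\cE-\E\cE\|_p\sim\frac N{\pi\rho}\sqrt{\frac{\log(c^2/p)}\beta}\ \|\gamma_1\Re\omega+i\gamma_2\Im\omega\|_p .
\end{align*}

\emph{(iv)} If $p\to\infty$ and $p/\rho^2$ is bounded, then
\begin{align*}
\|\cE-\E\cE\|_p\sim\sup_\mu\ e^{-\beta\cI(\mu)/(2p)}\left|\int_{|\t|\ge c/N}\frac{d(\mu-N\lambda)(\t)}{z-e^{i\t}}\right|,
\end{align*}
where $\mu$ runs over positive measures of mass $N$ and finite energy.
\end{thm}

For instance, take $\beta=2$ and $z=1$. Then
\begin{align*}
\E|\cE|^{2K}&\sim\frac{N^{2K}}{\pi(2K-1)c^{2K-1}}&&(K\text{ fixed},\ c\to0),\\
\|\cE\|_{2K}&\sim\frac Nc\sqrt{\frac{2K}{e\log K}}&&(c\text{ fixed},\ K\to\infty,\ K\le N^2).
\end{align*}

\begin{rmk}
For $\beta=2$ and $c=0$, part (i) is due to Bailey et al.~\cite{Bai} when $p$ is even, and to Ge~\cite{Ge2} for all real $p>1$. Our proof of (i) isolates a single zero, as in~\cite{Ge2}. Up to passing to subsequences, the only case left out of Theorem~\ref{thm asy} is that $p$ and $c$ are bounded and $\rho\gg1$. There we claim only the order of magnitude given by Theorem~\ref{thm main}.
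\end{rmk}

We turn to the mesoscopic range. Ge~\cite[Theorem 1.2]{Ge} proved for CUE that if $L\to\infty$ and $L=o(N)$, then $\frac LN\frac{P'}P(1-\frac LN)$ tends in law to a rotation-invariant complex normal with mean square $1/4$. For mesoscopic central limit theorems at general $\beta$ see Lambert~\cite{Lam}. The mean square is then $1/(2\beta)$, and the corresponding normal has $L^p$ norm $\Gamma(1+p/2)^{1/p}/\sqrt{2\beta}$. We determine how fast $p$ may grow before this prediction fails.

\begin{thm}\label{thm meso}
Let $\beta>0$, $L=L_N\to\infty$ with $L=o(N)$, and $p=p_N\ge2$. Then
\begin{align*}
\left\|\frac LN\cdot\frac{P'}P\Big(1-\frac LN\Big)\right\|_p\sim\frac{\Gamma(1+p/2)^{1/p}}{\sqrt{2\beta}}
\qquad\text{if and only if}\qquad\limsup_{N\to\infty}\frac p{L^2}\le4\beta .
\end{align*}
\end{thm}

For the $L^{2K}$ norm in CUE the threshold is therefore $K=4L^2$.

\section{Proof of Theorem~\ref{thm main}}

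For a complex function $g$ on the circle, let $V(g)$ be its total variation and $\hat g(k)=\int ge^{-ik\t}d\lambda$. Set
\begin{align*}
S(g)=\sum_{j=1}^Ng(\t_j),\qquad X(g)=S(g)-N\int g\,d\lambda,
\end{align*}
and
\begin{align}\label{eq sigma}
\sigma(g)^2=\sum_{k\in\mathbb Z}|k||\hat g(k)|^2=\iint\frac{|g(x)-g(y)|^2}{|e^{ix}-e^{iy}|^2}\,d\lambda(x)\,d\lambda(y).
\end{align}
For Lipschitz $g$ we have $\sigma(g)^2\le\|g\|_{L^2}\|g'\|_{L^2}$. Let $g_R$ be the convolution of $g$ with the Poisson kernel of radius $e^{-R/N}$, so that $\hat g_R(k)=e^{-|k|R/N}\hat g(k)$. Given independent standard complex normals $\xi_k$, and $g$ with $\sigma(g)<\infty$, define
\begin{align*}
G(g)=\sum_{k\ge1}\sqrt{2k/\beta}\,\big(\hat g(k)\xi_k+\hat g(-k)\overline{\xi_k}\big).
\end{align*}
Then $\|G(g)\|_p\asymp\sqrt p\,\sigma(g)$.

Now put $t=c/N$, $\Delta=\rho/N$ and
\begin{align*}
f(\t)=\frac\Delta{z-e^{i\t}}\,\mathbf 1_{|\t|\ge t},\qquad\text{so that}\qquad S(f)=\frac\rho N\,\cE,\quad f(t)=\omega .
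\end{align*}
Since $t\le1$, we have $\sin t\le\Delta\le1$. Hence $c\le1.2\rho$ and $\rho\le N$. The quantity $|z-e^{i\t}|$ is nondecreasing in $|\t|$ and is $\asymp1-z+|\t|$. So for $|\t|>t$,
\begin{align}\label{eq f}
|f|\le1,\qquad|f'|\le\frac1\Delta,\qquad|f(\t)|\asymp\frac\Delta{\Delta+|\t|},\qquad|f'(\t)|\ll\frac\Delta{(\Delta+|\t|)^2}.
\end{align}
For $0<z<1$, expanding in powers of $z$ gives
\begin{align*}
\frac{\E\cE}N=\sum_{k\ge1}z^{k-1}\frac{\sin kt}{\pi k}=-\frac{\arg(1-ze^{it})}{\pi z}\in\Big[0,\frac{\arcsin z}{\pi z}\Big].
\end{align*}
Thus $0\le\E\cE\le N/2$, and this extends to $z=0,1$ by continuity.

We need four propositions. The first compares linear statistics with Gaussian variables, and the second estimates the probability of a cluster. The last two apply these tools to $f$.

\begin{prop}\label{prop gauss}
The $\t_j$, the $\xi_k$, a $\sigma$-field $\cF$, and a random positive measure $\mu^*$ of mass $N$ with smooth density can be constructed on one probability space so that the following hold.

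\emph{(a)} If $V(g)<\infty$, then $|S(g)-\int g\,d\mu^*|\le V(g)/2$ almost surely.

\emph{(b)} If $\sigma(g)<\infty$, then $\int g\,d(\mu^*-N\lambda)=\E[G(g)\mid\cF]$.

\emph{(c)} If $1\le R\le N$, then $\|X(g_R)-G(g_R)\|_p\ll V(g)\big(\sqrt{p/R}+p/R\big)$.
\end{prop}

Parts (a) and (b) give at once
\begin{align}\label{eq subg}
\|X(g)\|_p\ll\sqrt p\,\sigma(g)+V(g).
\end{align}

\begin{prop}\label{prop cluster}
Let $I$ be an arc of length $s/N$, and let $1\le k\le N$. Then
\begin{align*}
\Big(\frac s{Ck}\Big)^{\nu(k)}\le\PP\big(S(\mathbf 1_I)\ge k\big)\le\Big(\frac{Cs}k\Big)^{\nu(k)},
\end{align*}
where for the lower bound we assume $s\le k$.
\end{prop}

\begin{prop}\label{prop small}
Let $A\ge1$ and $\rho\le A\sqrt p$. With constants depending on $A$ and $\beta$,
\begin{align*}
\|X(f)\|_p\asymp\|S(f)\|_p\asymp\cK_p(\rho)\asymp\min(1,\rho)^{1/p}\min\left\{N,\ 1+\sqrt{\frac p{\log(2+p/\rho^2)}}\right\}.
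\end{align*}
\end{prop}

\begin{prop}\label{prop large}
There is $A_0=A_0(\beta)\ge2$ such that $\|X(f)\|_p\asymp\sqrt{p\log(2+c^2/p)}$ whenever $\rho\ge A_0\sqrt p$.
\end{prop}

If $\rho\le A_0\sqrt p$, then $\log(2+c^2/p)\asymp1$. If $\rho\ge A_0\sqrt p$, then $\rho\ge1$, $\log(2+p/\rho^2)\asymp1$ and $p\log(2+c^2/p)\ll p+c^2\ll N^2$. So Propositions~\ref{prop small} and~\ref{prop large} together give Theorem~\ref{thm main}.

\subsection{Proof of Proposition~\ref{prop gauss}}

Let $\eta,\alpha_1,\alpha_2,\dots$ be independent and rotation invariant, with $|\eta|=1$ and $\PP(|\alpha_n|^2>x)=(1-x)^{\beta n/2}$ for $0\le x\le1$. Define
\begin{align*}
B_1(w)=w,\qquad B_{n+1}(w)=w\,\frac{B_n(w)-\overline{\alpha_n}}{1-\alpha_nB_n(w)},\qquad F_n(w)=\sum_{m<n}\log(1-\alpha_mB_m(w)).
\end{align*}
Each $B_n$ is a Blaschke product of degree $n$. In the notation of orthogonal polynomials, $B_n=w\Phi_{n-1}/\Phi^*_{n-1}$ and $F_n=\log\Phi_{n-1}^*$. We quote two results, both valid for all $\beta>0$.

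\begin{thm}\label{thm quoted}
\emph{(Killip and Nenciu~\cite[Theorem 1, Proposition B.2]{KN}.)} The solutions $z_1,\dots,z_N$ of $\eta B_N(w)=1$ form a circular $\beta$-ensemble, and
\begin{align*}
\prod_j(1-w\overline{z_j})=e^{F_N(w)}(1-\eta B_N(w)).
\end{align*}

\emph{(Chhaibi and Najnudel~\cite[Proposition 3.1]{CN}.)} Almost surely, $F_n$ converges locally uniformly in $|w|<1$ to $F_\infty(w)=-\sum_{k\ge1}\sqrt{2/(\beta k)}\,\overline{\xi_k}w^k$, where the $\xi_k$ are independent standard complex normals.
\end{thm}

Let $\cF=\sigma(\alpha_1,\dots,\alpha_{N-1})$. Write $B_N(e^{i\t})=e^{i\varphi(\t)}$, where $\varphi$ is the Pr\"ufer phase, as in~\cite{KSt}. It is smooth and increasing, and gains $2\pi N$ in one turn. Put $d\mu^*=\varphi'\,d\lambda$. Then $\sum_j\delta_{\t_j}-\mu^*$ is the distributional derivative of the periodic function
\begin{align*}
\frac12-\left\{\frac{\varphi(\t)+\arg\eta}{2\pi}\right\},
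\end{align*}
where the braces denote the fractional part. This function is bounded by $1/2$, so integration by parts gives (a). Its average over $\eta$ is zero, so $\int g\,d\mu^*=\E[S(g)\mid\cF]$ for smooth $g$.

For (b) and (c), fix $w$ with $|w|=r=e^{-R/N}$, and note that $1-r\ge R/(2N)$. Put $b_n=B_n(w)$ and $m_n=\Im\log(1-\alpha_nb_n)$, and consider
\begin{align*}
D(w):=\Im\Big(\sum_j\log(1-w\overline{z_j})-F_\infty(w)\Big)=\Im\log(1-\eta b_N)-\sum_{n\ge N}m_n .
\end{align*}
We claim that
\begin{align}\label{eq D}
\E[D(w)\mid\cF]=0,\qquad\|D(w)\|_p\ll\sqrt{p/R}+p/R .
\end{align}

Let $\E_n$ denote expectation given $\alpha_1,\dots,\alpha_{n-1}$. By rotation invariance $\E_nm_n=0$, and
\begin{align}\label{eq rec}
b_{n+1}=w(1-\E|\alpha_n|^2)\,b_n+d_n\qquad\text{with}\quad\E_nd_n=0 .
\end{align}
We have $|b_{n+1}-wb_n|\le4|\alpha_n|$, $|m_n|\le\frac\pi2|\alpha_nb_n|$ and $\PP(|\alpha_n|>x)\le e^{-\beta nx^2/2}$. The usual bound for centered sub-Gaussian variables therefore gives a constant $C_1$ such that
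\begin{align}\label{eq step}
\E_ne^{\Re(ud_n)}\le e^{C_1|u|^2/n},\qquad\E_ne^{sm_n}\le e^{C_1s^2|b_n|^2/n}\qquad(u\in\mathbb C,\ s\in\mathbb R).
\end{align}
Iterating~\eqref{eq rec} from $n=\lceil N/2\rceil$, where we use $|b_n|\le1$, we obtain
\begin{align}\label{eq bN}
\|\Im\log(1-\eta b_N)\|_p\ll\|b_N\|_p\ll e^{-R/2}+\Big(\frac pN\sum_{j\ge0}r^{2j}\Big)^{1/2}\ll\sqrt{p/R}.
\end{align}

Next we bound $\Theta=\sum_{n\ge N}|b_n|^2/n$. For $n\ge N$ let
\begin{align*}
\kappa=\frac1{8C_1},\qquad\tau_n=\frac{\kappa RN}n,\qquad x_n=\frac{4C_1\tau_n}n=\frac{RN}{2n^2}\le\min\Big(\frac12,1-r\Big).
\end{align*}
If $\xi$ is an auxiliary standard complex normal, then $e^{\tau|b|^2}=\E e^{2\sqrt\tau\Re(\xi b)}$. This identity, \eqref{eq rec}, \eqref{eq step} and $\tau_{n+1}\le\tau_n$ give
\begin{align*}
\E_ne^{\tau_{n+1}|b_{n+1}|^2}\le\frac1{1-x_n}\exp\Big(\frac{\tau_nr^2|b_n|^2}{1-x_n}\Big)\le\exp\big(r\tau_n|b_n|^2+2x_n\big).
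\end{align*}
Hence
\begin{align*}
\exp\Big(\tau_n|b_n|^2+\sum_{N\le j<n}\big((1-r)\tau_j|b_j|^2-2x_j\big)\Big)
\end{align*}
is a supermartingale. Its initial value is at most $e^{\kappa R}$, and $\sum2x_j\le2R$. Therefore
\begin{align*}
\E\exp(\kappa R^2\Theta/2)\le e^{(\kappa+2)R}.
\end{align*}
Let $M$ be any partial sum of $\sum_{n\ge N}m_n$. By~\eqref{eq step} we have $\E\exp(2sM-4C_1s^2\Theta)\le1$. The inequalities of Cauchy--Schwarz and Jensen then yield
\begin{align*}
\E e^{sM}\le\big(\E e^{4C_1s^2\Theta}\big)^{1/2}\le e^{Cs^2/R}\qquad(|s|\le\kappa R).
\end{align*}
Thus $\PP(|M|>x)\le2\exp(-R\min(x,x^2)/C)$, and $\|M\|_p\ll\sqrt{p/R}+p/R$. In particular the martingale converges in $L^2$, so its limit has mean zero given $\cF$. The term $\Im\log(1-\eta b_N)$ has mean zero over $\eta$. With~\eqref{eq bN} this proves~\eqref{eq D}.

Finally, put $q_k=S(e^{ik\t})-G(e^{ik\t})$, so that $D(w)=-\Im\sum_{k\ge1}\overline{q_k}w^k/k$. Taking Fourier coefficients on $|w|=r$ in~\eqref{eq D} gives $\E[q_k\mid\cF]=0$. This is (b) for trigonometric polynomials, and the general case follows by $L^2$ convergence. Also $\int e^{ik\t}dg=-2\pi ik\hat g(-k)$, and so
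\begin{align*}
X(g_R)-G(g_R)=\sum_{k\ge1}r^k\big(\hat g(k)q_k+\hat g(-k)\overline{q_k}\big)=\frac1\pi\int D(re^{i\t})\,dg(\t).
\end{align*}
Minkowski's inequality and~\eqref{eq D} give (c).

\subsection{Proof of Proposition~\ref{prop cluster}}

Overcrowding estimates for the limiting $\mathrm{Sine}_\beta$ process are due to Holcomb and Valk\'o~\cite{HV2}. We need uniformity in $N$, $s$ and $k$. For the upper bound we express correlation functions through moments of a characteristic polynomial, a familiar device (see for example~\cite{FW,AN}).

Let $\psi(x)=\log\Gamma(1+\beta x/2)$. The Selberg and Morris integrals (see~\cite{KS}) state that $Z_n=e^{\psi(n)-n\psi(1)}$, and that the polynomial $P_n$ of the ensemble of size $n$ satisfies
\begin{align*}
\log\E|P_n(1)|^{\beta k}=\sum_{j=0}^{n-1}\big(\psi(j)-2\psi(j+k)+\psi(j+2k)\big).
\end{align*}
Take $n=N-k$. Since $\psi''(x)\le\beta/(2x)$, the right side is at most
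\begin{align*}
\frac\beta2\int_0^k\!\!\int_0^k\sum_{j=0}^{n-1}\frac{du\,dv}{j+u+v}
\le\frac\beta2\int_0^k\!\!\int_0^k\Big(\frac1{u+v}+\log\frac{2N}{u+v}\Big)du\,dv=\frac{\beta k^2}2\log\frac Nk+O(k^2).
\end{align*}
Convexity and $\psi(0)=0$ give $\psi(n)-\psi(N)\le-k\psi(N)/N$. By Stirling's formula, $Z_n/Z_N\le C^kN^{-\beta k/2}$. Now choose $k$ of the points to lie in $I$ and integrate out the others. By H\"older's inequality and rotation invariance, $\E\prod_{j\le k}|P_n(e^{ix_j})|^\beta\le\E|P_n(1)|^{\beta k}$ for any $x_1,\dots,x_k$. Hence
\begin{align*}
\PP(S(\mathbf 1_I)\ge k)\le\binom Nk\frac{Z_n}{Z_N}\Big(\frac sN\Big)^{\nu(k)}\E|P_n(1)|^{\beta k}\le e^{O(k^2)}\Big(\frac sk\Big)^{\nu(k)}.
\end{align*}
As $\nu(k)\asymp k^2$, this is the upper bound.

For the lower bound, list the points as $x_1<\dots<x_N<x_1+2\pi$, starting from a uniformly chosen one. Then $x_1$ is uniform modulo $2\pi$ and independent of the gaps, and $\E(x_k-x_1)=2\pi(k-1)/N$. So $x_k-x_1\le4\pi k/N$ with probability at least $1/2$.

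Let $\vartheta=s/(8\pi k)$, and let $\bar x$ be the mean of $x_1,\dots,x_k$. Replace $x_j$ by $\vartheta x_j+(1-\vartheta)\bar x$ for $j\le k$. This map is injective, preserves the order, and has Jacobian $\vartheta^{k-1}$. By concavity of the sine, each chord between two moved points keeps at least the fraction $\vartheta$ of its length. For $m>k$, the function $h(x)=\log\sin\frac{x_m-x}2$ is concave on $(x_m-2\pi,x_m)$, so
\begin{align*}
\sum_{j\le k}h(\vartheta x_j+(1-\vartheta)\bar x)\ge\vartheta\sum_{j\le k}h(x_j)+(1-\vartheta)kh(\bar x)\ge\sum_{j\le k}h(x_j).
\end{align*}
Thus the remaining part of the density does not decrease, and
\begin{align*}
\PP\big(x_k-x_1\le s/(2N)\big)\ge\tfrac12\vartheta^{\nu(k)-1}.
\end{align*}
Requiring also that $x_1$ lie in the first half of $I$, we find
\begin{align*}
\sum_{m\ge k}\PP(S(\mathbf 1_I)\ge m)=N\,\PP([x_1,x_k]\subset I)\ge\frac s{8\pi}\vartheta^{\nu(k)-1}=k\vartheta^{\nu(k)}.
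\end{align*}
For $m\ge2k$ we have $\nu(m)\ge2\nu(k)+m-2k$. If $s/k$ is below a small constant, the upper bound shows that these $m$ contribute at most $2(Cs/k)^{2\nu(k)}\le\frac12\vartheta^{\nu(k)}$. Each of the other $k$ terms is at most $\PP(S(\mathbf 1_I)\ge k)$, so this probability is at least $\frac12\vartheta^{\nu(k)}$. The remaining values $s\le k$ follow by passing to a subarc.

\subsection{Proof of Proposition~\ref{prop small}}

In this subsection constants may depend on $A$. For $0<s\le A\sqrt p$ put $\Lambda(s)=\log(2+p/s^2)$ and $k_0=k_0(s)=\sqrt{p/\Lambda(s)}$. We first show that
\begin{align}\label{eq K}
\cK_p(s)\asymp\min(1,s)^{1/p}\min(N,1+k_0),\qquad k_{\max}\asymp\min(N,1+k_0),
\end{align}
where $k_{\max}$ is any integer attaining the maximum in $\cK_p(s)$.

We have $(k_0/s)^2=y/\log(2+y)$ with $y=p/s^2\ge A^{-2}$. So $k_0\gg s$, and $\log(A_1k_0/s)\asymp\Lambda(s)$ for a large constant $A_1$. Consequently the factor $(s/k)^{\nu(k)/p}$ is $\gg1$ for $k\ll k_0$, and is at most $\exp(-k^2/(Ck_0^2))$ for $k\ge A_1k_0$. For every $k$ it is at most $e^{O(s^2/p)}\ll1$. This proves~\eqref{eq K} if $k_0\ge1$, since then $s^{1/p}\ge e^{-1/2}$. If $k_0<1$, then $s^2<p/(e^p-2)\le e^{-p/3}$. The term $k=1$ equals $s^{1/p}$, and the $k$-th term is at most $ke^{-(k-1)/6}s^{1/p}$. So~\eqref{eq K} holds in this case too.

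From~\eqref{eq K}, $\rho\le N$ and $\Lambda(\rho)\le\Lambda(M\rho)+2\log M$ we deduce
\begin{align}\label{eq K2}
\rho\ll\cK_p(\rho),\qquad\cK_p(M\rho)\ll M^{3/4}\cK_p(\rho)\quad(1\le M\ll\sqrt p/\rho).
\end{align}

\medskip\noindent\emph{The upper bound.} Let $\cN(s)=\#\{j:|\t_j|\le s/N\}$. By Proposition~\ref{prop cluster},
\begin{align}\label{eq count}
\E\,\cN(s)^p\le\sum_{k=1}^Nk^p\,\PP(\cN(s)\ge k)\le\sum_{k=1}^N2^{-k}k^p\Big(\frac{Cs}k\Big)^{\nu(k)}\le\cK_p(Cs)^p .
\end{align}
For $R\ge2\rho$, let $\chi^R(\t)$ be $1$ for $|\t|\le R/N$, $0$ for $|\t|\ge2R/N$, and linear in $|\t|$ in between. The function $h^R=(1-\chi^R)f$ is Lipschitz and vanishes for $|\t|\le R/N$. By~\eqref{eq f} it is $O(\Delta/|\t|)$ and its derivative is $O(\Delta/\t^2)$. Hence $\sigma(h^R)+V(h^R)\ll\rho/R$. Its imaginary part is odd, and
\begin{align*}
\Big|\Re\frac1{z-e^{i\t}}\Big|\ll1+\frac{1-z}{(1-z)^2+\t^2},
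\end{align*}
so that $|\E S(h^R)|\ll\rho$. By~\eqref{eq subg},
\begin{align}\label{eq far}
\|S(h^R)\|_q\ll\rho+\frac{\rho\sqrt q}R\qquad(q\ge2).
\end{align}
Take $R=2A\sqrt p$. For $1\le M\le R/\rho$ let $W_M=\sum_{|\t_j|>M\Delta}f(\t_j)$. A dyadic decomposition gives
\begin{align*}
|W_M|\ll|S(h^R)|+\sum_{m\ge0:\ 2^mM\rho\le2R}\frac{\cN(2^{m+1}M\rho)}{2^mM}.
\end{align*}
By \eqref{eq K2}, \eqref{eq count} and \eqref{eq far},
\begin{align}\label{eq W}
\|W_M\|_p\ll\rho\,\mathbf 1_{2\sqrt p<\pi N}+M^{-1/4}\cK_p(\rho).
\end{align}
The indicator appears because $h^R=0$ when $R\ge\pi N$. Since
\begin{align}\label{eq split}
|S(f)|\le\cN(M\rho)+|W_M|,
\end{align}
the choice $M=1$ gives $\|X(f)\|_p\le2\|S(f)\|_p\ll\cK_p(\rho)$.

\medskip\noindent\emph{The lower bound.} We place $k$ zeros at one edge of the window, and show that the other zeros are unlikely to cancel them. The precise claim is that for $0<\eps<1$ there is $B=B(\eps,\beta)\ge1$ such that
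\begin{align}\label{eq edge}
\PP\big(|S(f)|\ge(1-\eps)k\big)\ge\Big(\frac\rho{Bk}\Big)^{\nu(k)}\qquad\text{if }B\rho\le k\le N\text{ or }k=N .
\end{align}
Put $y=k/\rho\ge1$. On the arc $I=[t,t+\eps\Delta/4]$ we have $|f-\omega|\le\eps/4$. By Proposition~\ref{prop cluster}, the event $\Omega_0=\{S(\mathbf 1_I)\ge k\}$ has probability at least $(\eps/(Cy))^{\nu(k)}$. This settles the case $k=N$.

Otherwise $y\ge B$ is large. Let $R=\rho\log y$, so that $\chi^R=1$ on $I$, and let
\begin{align*}
\Omega_1=\{\cN(2R)>(1+\eps/4)k\},\qquad\Omega_2=\{|S(h^R)|>\eps k/4\}.
\end{align*}
As $\nu(k)/k$ is increasing, Proposition~\ref{prop cluster} gives $\PP(\Omega_1)\le(Cy^{-1}\log y)^{(1+\eps/4)\nu(k)}$. With $q=k^2(\log y)^{3/2}$, the estimate~\eqref{eq far} gives $\|S(h^R)\|_q\ll k(\log y)^{-1/4}$. Hence $\PP(\Omega_2)\le e^{-q}$ by Markov's inequality. For $B$ large, both probabilities are at most $\PP(\Omega_0)/4$. On $\Omega_0\setminus(\Omega_1\cup\Omega_2)$ there are $k$ points in $I$ and at most $\eps k/4$ further points in the support of $\chi^R$. So $|S(f)-k\omega|\le3\eps k/4$ there, which proves~\eqref{eq edge}.

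Apply this with $\eps=1/4$ and $k=\min(N,\lceil B\rho+k_0\rceil)$, where $k_0=k_0(\rho)$. Since $|\E S(f)|\le\rho/2\le k/2$, we get
\begin{align*}
\|X(f)\|_p\ge\frac k4\Big(\frac\rho{Bk}\Big)^{\nu(k)/p}.
\end{align*}
If $B\rho+k_0\le1$, the right side is $\gg\rho^{1/p}$. If not, then $k_0\gg1$ and $k\ll k_0$, so the right side is $\gg k\asymp\min(N,1+k_0)$. In both cases it is $\gg\cK_p(\rho)$ by~\eqref{eq K}.

\subsection{Proof of Proposition~\ref{prop large}}

To begin with we assume only that $\ell=\sqrt p/N\le1$. Let $I$ be an arc. Enlarge or shrink $I$ by $\ell$ at both ends, and average the resulting indicator over shifts in $[-\ell,\ell]$. This produces functions $g_-\le\mathbf 1_I\le g_+$ with
\begin{align*}
V(g_\pm)\le2,\qquad\int(g_+-g_-)\,d\lambda\ll\ell,\qquad|\hat g_\pm(k)|\ll\min\Big(|I|+\ell,\frac1{|k|},\frac1{k^2\ell}\Big).
\end{align*}
Thus $\sigma(g_\pm)^2\ll\log(2+|I|/\ell)$, and~\eqref{eq subg} gives
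\begin{align}\label{eq arc}
\|X(\mathbf 1_I)\|_p\ll\sqrt{p\log(2+|I|/\ell)} .
\end{align}
(For $p=2$ this is the variance bound of Najnudel and Vir\'ag~\cite{NV}.)

The function $g(\cdot+u)-g$ is, up to sign, an integral against $dg$ of indicators of arcs of length $|u|$. Hence $\|X(g(\cdot+u))-X(g)\|_p\ll V(g)\sqrt{p\log(2+|u|/\ell)}$. Averaging in $u$ against the Poisson kernel, which is $O(\ell/(\ell^2+u^2))$, gives $\|X(g_{\sqrt p})-X(g)\|_p\ll\sqrt p\,V(g)$. Since $V(f)\ll1$, Proposition~\ref{prop gauss}(c) now yields
\begin{align}\label{eq approx}
\|X(f)-G(f_{\sqrt p})\|_p\ll\sqrt p .
\end{align}

Write $f=f^{(1)}+f^{(2)}$, where $f^{(1)}$ equals $f$ for $|\t|\ge t$ and interpolates linearly between $\overline\omega$ and $\omega$ on $[-t,t]$. As $|\Im\omega|\le t/\Delta$, its slope there is at most $1/\Delta$ in modulus. So by~\eqref{eq f},
\begin{align}\label{eq f1}
\sigma(f^{(1)})+V(f^{(1)})\ll1 .
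\end{align}
The Fourier coefficients of $f^{(2)}$ are $O(t)$. If $t\le\ell$, it follows that $\sigma(f_{\sqrt p})\ll1$, and so $\|X(f)\|_p\ll\sqrt p$.

Suppose that $t>\ell$, that is, $c^2>p$. Integration by parts gives
\begin{align*}
\widehat{f^{(2)}}(k)=\frac{\Im\omega\cos kt-\Re\omega\sin kt}{\pi k}+O\Big(\frac1{k^2t}\Big).
\end{align*}
In $f_{\sqrt p}$ we discard $f^{(1)}$ and the frequencies outside $1/t<|k|\le1/\ell$. In this range we discard the error term above, and replace $e^{-|k|\ell}$ by $1$. Each change is by a function with $\sigma\ll1$. So, up to $O(\sqrt p)$ in $L^p$, the variable $G(f_{\sqrt p})$ equals
\begin{align*}
\frac2\pi\sqrt{\frac2\beta}\sum_{1/t<k\le1/\ell}\frac{-\Re\omega\,\sin(kt)\,\Re\xi_k+i\,\Im\omega\,\cos(kt)\,\Im\xi_k}{\sqrt k}.
\end{align*}
By partial summation, $\sum\sin^2(kt)/k$ and $\sum\cos^2(kt)/k$ over this range are both $\frac14\log(c^2/p)+O(1)$. With~\eqref{eq approx} we conclude that, whenever $c^2>p$,
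\begin{align}\label{eq jump}
\|X(f)\|_p=\frac1\pi\sqrt{\frac{\log(c^2/p)}\beta}\,\|\gamma_1\Re\omega+i\gamma_2\Im\omega\|_p+O(\sqrt p).
\end{align}
The norm on the right is $\asymp\sqrt p$. This gives the upper bound in the proposition, and also the lower bound when $c^2/p$ is large.

It remains to show that $\|X(f)\|_p\gg\sqrt p$ for $\rho\ge A_0\sqrt p$. Let $J_1=[t+\Delta/4,t+\Delta/2]$ and $J_2=[t+3\Delta/4,t+\Delta]$. For $x\in J_1$ and $y\in J_2$,
\begin{align*}
|f(x)-f(y)|=\frac{\Delta|e^{ix}-e^{iy}|}{|z-e^{ix}||z-e^{iy}|}\gg1 .
\end{align*}
Let $R=\eps\rho$ with $\eps<1/2$. By~\eqref{eq f}, $|f_R-f|\ll\eps\log(1/\eps)$ on $J_1\cup J_2$. So~\eqref{eq sigma} gives $\sigma(f_R)\gg1$ for a small absolute constant $\eps$. Now $f_R$ is an average of rotations of $f$, and the ensemble is rotation invariant. Hence, by Proposition~\ref{prop gauss}(c),
\begin{align*}
\|X(f)\|_p\ge\|X(f_R)\|_p\ge\|G(f_R)\|_p-C\big(\sqrt{p/R}+p/R\big).
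\end{align*}
Since $R\ge\eps A_0\sqrt p$, the right side is $\gg\sqrt p$ when $A_0$ is large.

\section{Proof of Theorem~\ref{thm asy}}

Part (iii) is contained in~\eqref{eq jump}.

\subsection{Proof of parts (i) and (ii)}

Fix a large $M$. In part (i) we have $\cK_p(\rho)\asymp\rho^{1/p}$, so~\eqref{eq W} gives $\|W_M\|_p\ll(M^{-1/4}+o(1))\rho^{1/p}$. The quantities $|S(f)-W_M|^p$ and $\sum_{|\t_j|\le M\Delta}|f(\t_j)|^p$ coincide unless $\cN(M\rho)\ge2$. By Proposition~\ref{prop cluster}, their expectations differ by at most
\begin{align*}
\sum_{k\ge2}k^p(CM\rho/k)^{\nu(k)}=o(\rho).
\end{align*}
By~\eqref{eq f} we have $N\int|f|^pd\lambda\asymp\rho$, and the range $|\t|>M\Delta$ contributes $O(\rho/M)$ to it. Letting $M\to\infty$, we obtain $\E|S(f)|^p\sim N\int|f|^pd\lambda$. Finally put $\t=x/N$. Then $N^2|z-e^{i\t}|^2\sim a^2+x^2$ uniformly for $c\le|x|\le M\rho$, and (i) follows.

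In part (ii), any maximizer $k$ of $\cK_p(M\rho)$ satisfies $\nu(k)/p\ll1/p+1/\Lambda(M\rho)\to0$, by~\eqref{eq K}. Hence $\cK_p(M\rho)\sim\cK_p(\rho)$ for each fixed $M\ge1$. After passing to a subsequence, we are in one of two cases.

If $\rho\asymp N$, then $p/N^2\to\infty$ and $\cK_p(\rho)\sim N$. We have $|S(f)|\le N$, and~\eqref{eq edge} with $k=N$ shows that $\|S(f)\|_p\sim N$.

If $\rho=o(N)$, then $\rho=o(\cK_p(\rho))$. Indeed, this follows from~\eqref{eq K} and $k_0/\rho\to\infty$ when $k_0\ge1$, and from $\cK_p(\rho)\ge\rho^{1/2}$ and $\rho\le e^{-p/6}$ when $k_0<1$. So \eqref{eq count}, \eqref{eq W} and~\eqref{eq split} give
\begin{align*}
\|S(f)\|_p\le\big(1+O(M^{-1/4})+o(1)\big)\cK_p(\rho).
\end{align*}
By~\eqref{eq K}, a maximizer $k$ of $\cK_p(\rho)$ has $k/\rho\to\infty$. Thus~\eqref{eq edge} applies to it, and
\begin{align*}
\|S(f)\|_p\ge(1-\eps)B^{-\nu(k)/p}\cK_p(\rho)=(1-\eps-o(1))\cK_p(\rho).
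\end{align*}
Letting $M\to\infty$ and $\eps\to0$ proves (ii).

\subsection{Proof of part (iv): the upper bound}

Logarithmic energy governs large deviations on the global scale~\cite{HP}. For large deviations of the $\mathrm{Sine}_\beta$ counting function see~\cite{HV1}. We give a direct argument which works on all scales at once.

Call a positive measure of mass $N$ and finite energy \emph{admissible}, and put
\begin{align*}
\cM_p=\sup_{\mu\text{ admissible}}e^{-\beta\cI(\mu)/(2p)}\Big|\int f\,d(\mu-N\lambda)\Big| .
\end{align*}
We must show that $\|X(f)\|_p\sim\cM_p$. Constants may now depend on the bound for $p/\rho^2$. We have $p\ll N^2$, and by Theorem~\ref{thm main},
\begin{align}\label{eq order}
\|X(f)\|_p\asymp\sqrt{p\log(2+c^2/p)} .
\end{align}
Replacing $\mu$ by $s\mu+(1-s)N\lambda$, with $0\le s\le1$, multiplies the integral by $s$ and the energy by $s^2$. It follows that $\cM_{p+1}\le\sqrt{1+1/p}\,\cM_p$, and that the supremum may be restricted to $\beta\cI(\mu)\le p$.

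Let $\mathcal H$ be the real Hilbert space of complex sequences with inner product $\langle y,y'\rangle=\Re\sum_{k\ge1}y_k\overline{y_k'}/k$. Put $y_k(\mu)=\int e^{ik\t}d\mu$, so that $\cI(\mu)=\|y(\mu)\|^2$. Proposition~\ref{prop gauss}(b) and Jensen's inequality give
\begin{align*}
\E\exp\big(\beta\langle y,y(\mu^*)\rangle\big)\le\exp(\beta\|y\|^2/2)\qquad(y\in\mathcal H).
\end{align*}
Let $|u|=1$ and $x>0$. Let $\mathcal C$ be the convex set of all $y(\mu)$ with $\mu$ admissible and $\Re\big(u\int f\,d(\mu-N\lambda)\big)\ge x$. If $\mathcal C$ is not empty, let $y$ be the point of least norm in its closure. Then $\langle y,y'\rangle\ge\|y\|^2$ for all $y'\in\mathcal C$. The measure $\mu^*$ is itself admissible. So for $Y=\int f\,d(\mu^*-N\lambda)$, Markov's inequality gives
\begin{align*}
\PP(\Re(uY)\ge x)\le e^{-\beta\|y\|^2/2}\le(\cM_{p+1}/x)^{p+1}.
\end{align*}
If $\mathcal C$ is empty, the probability is zero. Let $u$ run over the $m$-th roots of unity, where $m=\lceil p\rceil+1$, and integrate over $x\ge\cM_{p+1}$. We get
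\begin{align*}
\cos(\pi/m)\|Y\|_p\le(1+mp)^{1/p}\cM_{p+1}\le(1+o(1))\cM_p .
\end{align*}
Since $|X(f)-Y|\le V(f)/2\ll1$, it follows from~\eqref{eq order} that $\|X(f)\|_p\le(1+o(1))\cM_p$.

\subsection{Proof of part (iv): the lower bound}

We move the points by a diffeomorphism of the circle. Such changes of variables go back to Johansson~\cite{Joh}; see also~\cite{Lam}. Fix a small $\eps>0$, and let $\mu$ be admissible with $\beta\cI(\mu)\le p$. All estimates below are uniform in $\mu$. We shall use the Cauchy--Schwarz bound
\begin{align}\label{eq dual}
\Big|\int g\,d(\mu-\mu')\Big|\le\sqrt2\,\sigma(g)\,\|y(\mu)-y(\mu')\|,
\end{align}
valid for Lipschitz $g$ and real measures $\mu,\mu'$ of equal mass.

\medskip\noindent\emph{Smoothing.} Now let $\ell=\eps\sqrt p/N\le1$ and $\ell'=\ell/\sqrt\eps$. The function
\begin{align*}
g(x)=\log\frac{\cosh\ell'-\cos x}{\cosh\ell-\cos x}=\ell'-\ell+\sum_{k\ne0}\frac{e^{-|k|\ell}-e^{-|k|\ell'}}{|k|}e^{ikx}
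\end{align*}
is nonnegative, is at least $\log(1/\eps)-O(1)$ for $|x|\le\ell$, and has $\sigma(g)^2\le\log(1/\eps)$. Apply~\eqref{eq dual} to its translates, with $\mu'=N\lambda$. This shows that $\mu(I)\ll\sqrt{p/\log(1/\eps)}$ for every arc $I$ of length at most $\ell$.

Let $\phi$ be the triangular probability density on $[-\ell,\ell]$, and define a probability density $w$ with respect to $\lambda$ by
\begin{align*}
Nw\lambda=(1-\eps)\,\mu*\phi+\eps N\lambda .
\end{align*}
Then $\cI(Nw\lambda)\le\cI(\mu)$. Since $|\int f\,d(\mu*\phi-\mu)|\le V(f)\sup_{|I|\le\ell}\mu(I)$, we have
\begin{align}\label{eq smooth}
N\int f(w-1)\,d\lambda=(1-\eps)\int f\,d(\mu-N\lambda)+O\Big(\sqrt{p/\log(1/\eps)}\Big).
\end{align}
The constant in~\eqref{eq smooth} is independent of $\eps$; later constants may depend on $\eps$. For $k\ge1$ we have $|\hat w(k)|\ll N^{-1}|y_k(\mu)|\min(1,(k\ell)^{-2})$. Hence
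\begin{align*}
\eps\le w\ll1+\frac{\sqrt p}{N\ell}\ll1,\qquad\int(w-1)^2d\lambda\ll\frac p{N^2\ell}\ll\frac{\sqrt p}N .
\end{align*}
Let $T$ be an increasing $C^1$ diffeomorphism of the circle which carries $\lambda$ to $w\lambda$, lifted to $\mathbb R$. Then $T'=1/(w\circ T)\asymp1$, and
\begin{align*}
b^2:=\int(T'-1)^2d\lambda\ll\sqrt p/N .
\end{align*}

\medskip\noindent\emph{The entropy.} Let $\mathbb Q$ be the law of $(T(\t_j))_j$, and let $H$ be its relative entropy with respect to $\PP$. We claim that
\begin{align}\label{eq entropy}
H\le\tfrac\beta2\cI(\mu)+o(p).
\end{align}
Define the even function
\begin{align*}
U(u)=\int\log\frac{|e^{iu}-1|}{|e^{iT(x+u)}-e^{iT(x)}|}\,d\lambda(x),\qquad\text{so that}\qquad N^2\int U\,d\lambda=\cI(Nw\lambda).
\end{align*}
The change of variables formula and rotation invariance give
\begin{align}\label{eq H}
H=\frac\beta2\,\E\sum_{i\ne j}U(\t_i-\t_j)-N\int\log T'\,d\lambda .
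\end{align}
Since $\int(T'-1)\,d\lambda=0$, the last term is $O(Nb^2)=O(\sqrt p)$.

For $0<u\le\pi$ put $h(u)=-\log\sin(u/2)$ and $\delta=\delta(x,u)=T(x+u)-T(x)-u$. As a function of $x$, $\delta$ has mean zero and $\|\delta\|_{L^2}\le ub$. Between $u$ and $u+\delta$ we have $h''\asymp u^{-2}$ and $h'''\ll u^{-3}$, because $T'\asymp1$. Therefore
\begin{align*}
U(u)=\int\big(h(u+\delta)-h(u)-h'(u)\delta\big)\,d\lambda\asymp\frac{\|\delta\|_{L^2}^2}{u^2}.
\end{align*}
In particular $0\le U\ll b^2$. Similarly,
\begin{align*}
U'(u)&=\int\big(h'(u+\delta)-h'(u)-h''(u)\delta\big)\,d\lambda+\int\big(h'(u+\delta)-h'(u)\big)\big(T'(x+u)-1\big)\,d\lambda\\
&\ll\frac{\|\delta\|_{L^2}^2}{u^3}+\frac{b\|\delta\|_{L^2}}{u^2}\ll\frac{b\sqrt{U(u)}}u .
\end{align*}
Divide $[-\pi,0]$ and $[0,\pi]$ into arcs $J$ of equal length $\tau\asymp p^{1/4}/N$. Since $\int U\,d\lambda\ll p/N^2$, Cauchy--Schwarz gives $\int_\tau^\pi|U'|\ll b\sqrt p/(N\sqrt\tau)$. On the two arcs adjacent to $0$ we use $U\ll b^2$. Thus
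\begin{align}\label{eq riemann}
N^2\sum_J\lambda(J)\sup_JU\le\cI(\mu)+O\big(N^2\tau b^2+Nb\sqrt{p\tau}\big)=\cI(\mu)+O(p^{7/8}).
\end{align}
Next divide the circle into $N$ equal arcs $I$. By~\eqref{eq arc} with exponent $2$,
\begin{align*}
\E\,\#\{(i,j):\t_i-\t_j\in J\}&\le\sum_I\E\big[S(\mathbf 1_I)S(\mathbf 1_{I+J})\big]\\
&\le N\big(N\lambda(J)+O(\sqrt{\log p})\big)=(1+o(1))N^2\lambda(J).
\end{align*}
As $U\ge0$, this together with~\eqref{eq H} and~\eqref{eq riemann} proves~\eqref{eq entropy}.

\medskip\noindent\emph{Conclusion.} The law of $X(f)$ under $\mathbb Q$ is the law of $N\int f(w-1)\,d\lambda+X(f\circ T)$ under $\PP$. By~\eqref{eq sigma}, \eqref{eq f1} and $T'\asymp1$ we have $\sigma(f^{(1)}\circ T)+V(f^{(1)}\circ T)\ll1$. The function $f^{(2)}\circ T$ is an integral of indicators of arcs of length $O(c/N)$ against a measure of total variation $O(1)$. So \eqref{eq subg}, \eqref{eq arc} and~\eqref{eq order} give
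\begin{align*}
\|X(f\circ T)\|_2\ll\sqrt{\log(2+c)}=o(\|X(f)\|_p).
\end{align*}
By Chebyshev's inequality, there is a set of configurations $\Omega$ with $\mathbb Q(\Omega)\to1$ on which
\begin{align*}
X(f)=N\int f(w-1)\,d\lambda+o(\|X(f)\|_p).
\end{align*}
The standard entropy inequality $\log\PP(\Omega)\ge-(H+\log2)/\mathbb Q(\Omega)$ and~\eqref{eq entropy} give
\begin{align*}
\PP(\Omega)^{1/p}\ge(1-o(1))\,e^{-\beta\cI(\mu)/(2p)}.
\end{align*}
Restrict $\E|X(f)|^p$ to $\Omega$, insert~\eqref{eq smooth}, and take the supremum over $\mu$. Since $\sqrt p\ll\|X(f)\|_p$, we obtain
\begin{align*}
(1-\eps)\cM_p\le\Big(1+\frac{C}{\sqrt{\log(1/\eps)}}+o(1)\Big)\|X(f)\|_p,
\end{align*}
with $C$ independent of $\eps$. Letting $\eps\to0$ completes the proof of Theorem~\ref{thm asy}.

\section{Proof of Theorem~\ref{thm meso}}

Take $c=0$ and $z=1-L/N$. Then $\rho=L$ and
\begin{align*}
f(\t)=-(1-z)\sum_{k\ge1}z^{k-1}e^{-ik\t},\qquad X(f)=\frac LN\cdot\frac{P'}P(z).
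\end{align*}
It is enough to treat sequences along which either $p$ is bounded, or $p\to\infty$ and $p/L^2\to\tau\in[0,\infty]$.

Suppose that $p$ is bounded. Define $R$ by $r=e^{-R/N}=\sqrt z$, so that $R\sim L/2$. Then $f=g_R$, where $g(\t)=(1-z)/(r(r-e^{i\t}))$ has $V(g)\ll1$. By Proposition~\ref{prop gauss}(c), $\|X(f)-G(f)\|_p\to0$. The variable $G(f)$ is a rotation-invariant complex normal with mean square $2/(\beta(1+z)^2)\to1/(2\beta)$. This gives the asserted asymptotic.

Now let $p\to\infty$. By Stirling's formula, we must decide whether $\|X(f)\|_p\sim\sqrt{p/(4e\beta)}$. This fails if $\tau=\infty$, since then $\|X(f)\|_p=o(\sqrt p)$ by Theorem~\ref{thm main}. So let $\tau<\infty$, in which case $\|X(f)\|_p\sim\cM_p$ by Theorem~\ref{thm asy}(iv).

The sequence $v_k=(1-z^2)kz^{k-1}$ is a unit vector in $\mathcal H$, and
\begin{align*}
\Big|\int f\,d\mu\Big|=\frac1{1+z}\Big|\sum_{k\ge1}\frac{v_k\overline{y_k(\mu)}}k\Big|\le\frac{\|y(\mu)\|}{1+z}.
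\end{align*}
The function $se^{-\beta s^2/(2p)}$ has maximum $\sqrt{p/(e\beta)}$, attained only at $s=\sqrt{p/\beta}$. Hence $\cM_p\sim\sqrt{p/(4e\beta)}$ if and only if there are admissible $\mu=\mu_N$ and unimodular $u=u_N$ with
\begin{align}\label{eq near}
\big\|y(\mu)-u\sqrt{p/\beta}\,v\big\|=o(\sqrt p).
\end{align}
Let $\mu_u$ be the real, possibly signed, measure of mass $N$ with $y(\mu_u)=u\sqrt{p/\beta}\,v$. Its density with respect to $\lambda$ is
\begin{align}\label{eq density}
N+2\sqrt{\frac p\beta}\,(1-z^2)\,\Re\frac{\overline ue^{i\t}}{(1-ze^{i\t})^2}
=N\Big(1+4\sqrt{\frac\tau\beta}\,\Re\frac{\overline u}{(1-ix)^2}+o(1)\Big),\qquad x=\frac{N\t}L,
\end{align}
uniformly for $|\t|\le\pi$. If $x=\tan\varphi$, then $(1-ix)^{-2}=e^{2i\varphi}\cos^2\varphi$.

Suppose that $\tau\le4\beta$, and take $u=1$. Since $\cos^2\varphi\cos2\varphi\ge-1/8$, the density~\eqref{eq density} is at least $-o(N)$. So $s\mu_1+(1-s)N\lambda$ is admissible for some $s\to1$, and it satisfies~\eqref{eq near}.

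Suppose that $\tau>4\beta$, and let $u$ be arbitrary. Write $u=-e^{i\alpha}$ with $|\alpha|\le\pi$. At $\varphi=\alpha/3$ we have
\begin{align*}
\Re\frac{\overline u}{(1-ix)^2}=-\cos^3(\alpha/3)\le-\frac18 .
\end{align*}
So there is $\kappa>0$, depending only on $\tau$ and $\beta$, such that for large $N$ the density~\eqref{eq density} is at most $-\kappa N$ on an arc of length $\kappa L/N$. Let $g$ be the tent function of height $1$ on this arc. Then $\sigma(g)\ll1$, while every positive measure $\mu$ satisfies
\begin{align*}
\int g\,d(\mu-\mu_u)\ge\frac{\kappa^2L}{4\pi}\gg_\tau\sqrt p .
\end{align*}
By~\eqref{eq dual}, this rules out~\eqref{eq near}, and Theorem~\ref{thm meso} follows.

\end{document}
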